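\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\outw}{\mathrm{out}}
\newcommand{\inw}{\mathrm{in}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{A Short Analysis of Oblivious Algorithms for Maximum Directed Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oblivious algorithm for Max DICUT places each vertex independently, looking only at the fraction of its incident weight that is outgoing. Feige and Jozeph proved that such an algorithm can have approximation ratio 0.483, and that an antisymmetric one cannot reach 0.4899. Their proof of the first bound, like the later improvements, has a computer solve a large linear program. We prove it by completing a square. The argument shows that the piecewise linear function underlying their algorithm has ratio exactly $6\sqrt2-8=0.48528\ldots$. With a slightly steeper function it gives $\frac14+\frac{\sqrt2}{6}=0.48570\ldots$, which exceeds the best previous bound known to us. We also derive the bound 0.4899 from a graph with five vertices.
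\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a directed graph with positive edge weights $w_{uv}$, and with no loops or isolated vertices. The \emph{cut} of a set $S\subseteq V$ consists of the edges $(u,v)$ with $u\in S$ and $v\notin S$. The \emph{maximum directed cut} (Max DICUT) problem asks for a cut of largest total weight. We denote this weight by $\opt$. We write $\outw(v)$ and $\inw(v)$ for the total weight of the edges leaving and entering $v$, and $d_v$ for their sum.

\begin{defn}[\cite{FJ15}]
The \emph{bias} of $v$ is $x_v=\outw(v)/d_v$. The \emph{oblivious algorithm} with \emph{selection function} $f:[0,1]\to[0,1]$ selects each vertex $v$ independently with probability $f(x_v)$, and outputs the cut of the selected set.
\end{defn}

The \emph{approximation ratio of $f$ on $G$} is the expected weight of this cut relative to the optimum, namely
\[
\frac{1}{\opt}\sum_{(u,v)\in E}w_{uv}\,f(x_u)\bigl(1-f(x_v)\bigr).
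\]
Its infimum over all $G$ is the \emph{approximation ratio of $f$}. We call $f$ \emph{antisymmetric} if $f(1-x)=1-f(x)$ for all $x$, and a \emph{step function} if $[0,1]$ splits into finitely many intervals on each of which $f$ is constant.

\subsection{Related work}

Oblivious algorithms are due to Feige and Jozeph \cite{FJ15}. They analyze by hand a step function with ratio $\frac38$, and they express the ratio of any step function as the value of a linear program. Solving this program by computer for a discretization, with about 100 steps, of
\[
g(x)=\max\left\{0,\min\left\{1,2x-\tfrac12\right\}\right\},
\]
they obtain 0.4835. They expect $g$ itself to do slightly better. They also prove the upper bound 0.4899 for antisymmetric functions.

Singer \cite{S23} extends the linear program to Max $k$-AND. His explicit dual solutions prove, without a computer, a ratio slightly above $\frac49$ for Max DICUT. With a computer and a finer discretization of $g$ he obtains 0.4844.

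Hwang, Singer and Velusamy \cite{HSV24} find that it helps to make $g$ a little steeper. They report the ratio 0.485359, from a linear program with about 500 classes of biases. On the negative side, they show with a two-vertex graph that the ratio of $g$ is at most 0.485282, and they prove that no choice of slope gives more than 0.486. They also improve the upper bound for antisymmetric functions to 0.4889, using computer search.

The bound 0.483 is an ingredient of the streaming algorithm of Saxena, Singer, Sudan and Velusamy \cite{SSSV23}. We know of no earlier proof of this bound that is not computer assisted.

\subsection{Our results}

Theorems \ref{thm:step} and \ref{thm:upper} below are the two main results of \cite{FJ15}. Our main contribution is a short proof of the first. It comes from analyzing the continuous function $g$ directly, and discretizing only at the end.

\begin{thm}\label{thm:g}
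The approximation ratio of $g$ is exactly $6\sqrt2-8=0.48528\ldots$.
\end{thm}

\begin{thm}[Feige and Jozeph]\label{thm:step}
Some antisymmetric step function has approximation ratio at least $0.483$.
\end{thm}

To prove Theorem \ref{thm:g}, we subtract a correction term from the probability that an edge is cut. Grouping the corrections by vertices shows that their total is nonnegative, and what remains can be bounded one edge at a time. This is weak duality, as in \cite{FJ15,S23}. The new ingredient is a closed formula for the correction, which makes the linear program unnecessary.

The same computation applies to the steeper functions proposed in \cite{HSV24}.

\begin{thm}\label{thm:steep}
Some antisymmetric selection function has approximation ratio at least $\frac14+\frac{\sqrt2}{6}=0.485702\ldots$, and some antisymmetric step function has ratio at least $0.4857$.
\end{thm}

The upper bound already has an elementary proof in \cite{FJ15}, which combines a six-vertex graph with three copies of a four-vertex graph. Here we only compress that construction to five vertices.

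\begin{thm}[Feige and Jozeph]\label{thm:upper}
There is a single graph on which every antisymmetric selection function has approximation ratio below $0.4899$.
\end{thm}

None of our proofs relies on an outside result.

\section{An oblivious algorithm with ratio $6\sqrt2-8$}\label{sec:main}

This section contains the proofs of Theorems \ref{thm:g} and \ref{thm:step}.

\begin{proof}[Proof of Theorem \ref{thm:g}]
Let $r=3\sqrt2-4=0.2426\ldots$, so that $2r+\frac{r^2}{4}=\frac12$. Fix a set $S$ whose cut is optimal, and put $s_v=1$ for $v\in S$ and $s_v=-1$ otherwise. Let
\[
b_v=2x_v-1=\frac{\outw(v)-\inw(v)}{d_v},
\]
and let $y_v$ be the point of $[-\frac12,\frac12]$ nearest to $b_v$. Then $g(x_v)=\frac12+y_v$, so an edge $(u,v)$ is cut with probability $P_{uv}=(\frac12+y_u)(\frac12-y_v)$. Define its correction to be
\[
\Delta_{uv}=(1-y_u)(y_u-rs_u)-(1+y_v)(y_v-rs_v).
\]

Since $\outw(v)(1-y_v)-\inw(v)(1+y_v)=d_v(b_v-y_v)$, grouping by vertices gives
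\begin{equation}\label{eq:vertex}
\sum_{(u,v)\in E}w_{uv}\Delta_{uv}=\sum_{v\in V}d_v\,(b_v-y_v)(y_v-rs_v)\ \ge\ 0.
\end{equation}
Indeed, every term of the second sum is nonnegative: if $b_v>y_v$ then $y_v=\frac12>rs_v$, and if $b_v<y_v$ then $y_v=-\frac12<rs_v$.

Now consider one edge $(u,v)$, and write $z=y_u-y_v$. Expanding the products,
\begin{align*}
2P_{uv}&=\tfrac12+z-2y_uy_v,\\
\Delta_{uv}&=z-y_u^2-y_v^2-r(s_u-s_v)+r(s_uy_u+s_vy_v),
\end{align*}
and therefore
\begin{equation}\label{eq:edge}
2P_{uv}-\Delta_{uv}=\tfrac12+z^2+r(s_u-s_v)-r(s_uy_u+s_vy_v).
\end{equation}
There are three cases.
\begin{itemize}
\item If $s_u=1$ and $s_v=-1$, then \eqref{eq:edge} equals $\frac12+2r+z^2-rz=4r+(z-\frac r2)^2$.
\item If $s_u=-1$ and $s_v=1$, then \eqref{eq:edge} equals $\frac12-2r+z^2+rz=(z+\frac r2)^2$.
\item If $s_u=s_v$, then \eqref{eq:edge} is at least $\frac12-r>0$, because $|y_u+y_v|\le1$.
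\end{itemize}
So \eqref{eq:edge} is at least $4r$ on the edges of the optimal cut, and is nonnegative on all other edges. Together with \eqref{eq:vertex}, this gives
\[
2\sum_{(u,v)\in E}w_{uv}P_{uv}\ \ge\sum_{(u,v)\in E}w_{uv}\,(2P_{uv}-\Delta_{uv})\ \ge\ 4r\cdot\opt .
\]
Hence the ratio of $g$ is at least $2r=6\sqrt2-8$.

For tightness we use two vertices, as in \cite{HSV24}. Let $w_{uv}=1+\frac r4$ and $w_{vu}=1-\frac r4$. Then $S=\{u\}$, $y_u=b_u=\frac r4$ and $y_v=b_v=-\frac r4$. The sum \eqref{eq:vertex} and both squares vanish, so the ratio on this graph is exactly $2r$.
\end{proof}

It remains to pass to a step function.

\begin{lem}\label{lem:round}
Let $f$ be a nondecreasing antisymmetric selection function with approximation ratio $\alpha$, and let $\epsilon>0$. Then some antisymmetric step function has ratio at least $\alpha-8\epsilon$.
\end{lem}

\begin{proof}
Round $f(x)-\frac12$ towards zero to a multiple of $\epsilon$, and add $\frac12$ back. The resulting selection function is antisymmetric. It is also nondecreasing and takes finitely many values, so it is a step function. Each selection probability changes by at most $\epsilon$, so the probability of cutting any given edge changes by at most $2\epsilon$. The total edge weight is at most $4\,\opt$, because a uniformly random cut contains each edge with probability $\frac14$. The expected loss is thus at most $8\epsilon\cdot\opt$.
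\end{proof}

Applying the lemma to $g$ with $\epsilon=\frac1{4000}$ gives a step function with ratio at least $6\sqrt2-8-0.002>0.483$. This proves Theorem \ref{thm:step}.

We remark on the form of the correction. The factor $y_v-rs_v$ has two parts. The part $y_v$ supplies the terms $y_u^2+y_v^2$ that complete $-2y_uy_v$ to a square. The part $-rs_v$ transfers the algorithm's gain from the edges entering $S$ to the edges leaving $S$, and $r$ is the largest value that keeps the second case nonnegative.

\section{A steeper selection function}

Here we change the constants of Section \ref{sec:main} to obtain Theorem \ref{thm:steep}. This section is not needed for the theorems of Feige and Jozeph.

\begin{proof}[Proof of Theorem \ref{thm:steep}]
Now take $r=\frac{\sqrt2}{6}$ and $k=3r+\frac13=1.040\ldots$. Then $r^2=\frac1{18}$ and $2kr=\frac13+\frac{2r}{3}$. Let
\[
f(x)=\max\left\{0,\min\left\{1,\tfrac12+k(2x-1)\right\}\right\}.
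\]
(The algorithm of \cite{HSV24} discretizes this function with $k=\frac{309}{298}$.) Keep $s_v$ and $b_v$ as before, and let $y_v=f(x_v)-\frac12$, which is the point of $[-\frac12,\frac12]$ nearest to $kb_v$. Define $P_{uv}$ and $z$ from these values as before, and set
\[
\Delta_{uv}=(k-y_u)(y_u-rs_u)-(k+y_v)(y_v-rs_v).
\]
The reasoning that gave \eqref{eq:vertex} and \eqref{eq:edge} now gives
\[
\sum_{(u,v)\in E}w_{uv}\Delta_{uv}=\sum_{v\in V}d_v\,(kb_v-y_v)(y_v-rs_v)\ \ge\ 0
\]
and
\begin{equation}\label{eq:edgek}
2P_{uv}-\Delta_{uv}=\tfrac12+z^2-(k-1)z+kr(s_u-s_v)-r(s_uy_u+s_vy_v).
\end{equation}
The three cases become the following.
\begin{itemize}
\item If $s_u=1$ and $s_v=-1$, then \eqref{eq:edgek} equals
\[
z^2-\left(4r-\tfrac23\right)z+\tfrac56+\tfrac{2r}3=\tfrac12+2r+\left(z-2r+\tfrac13\right)^2.
\]
\item If $s_u=-1$ and $s_v=1$, then \eqref{eq:edgek} equals
\[
z^2-\left(2r-\tfrac23\right)z+\tfrac16-\tfrac{2r}3=\left(z-r+\tfrac13\right)^2.
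\]
\item If $s_u=s_v$, then \eqref{eq:edgek} is at least $\frac12-(k-1)-r>0$, because $|z|\le1$ and $|y_u+y_v|\le1$.
\end{itemize}
Summing over the edges gives $2\sum w_{uv}P_{uv}\ge(\frac12+2r)\,\opt$, so the ratio of $f$ is at least $\frac14+r$. Lemma \ref{lem:round} with $\epsilon=10^{-7}$ supplies the step function.
\end{proof}

\section{An upper bound from five vertices}

We finish with the proof of Theorem \ref{thm:upper}. The following graph is glued together from pieces of the graphs $G_1$ and $G_2$ of \cite{FJ15}, and uses the same three biases.

\begin{example}
The graph has five vertices and seven edges:
\[
v_1\ \underset{12}{\overset{15}{\rightleftarrows}}\ v_2\
\underset{5}{\overset{13}{\rightleftarrows}}\ v_3\
\overset{8}{\rightarrow}\ v_4\
\underset{32}{\overset{40}{\rightleftarrows}}\ v_5 .
\]
The upper numbers are the weights of the edges pointing right, and the lower numbers are the weights of the edges pointing left.
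\end{example}

We read off the following facts.
\begin{itemize}
\item Vertices $v_1$ and $v_2$ have bias $\frac{15}{27}=\frac{25}{45}=\frac59$.
\item Vertices $v_3$ and $v_4$ have bias $\frac{13}{26}=\frac{40}{80}=\frac12$.
\item Vertex $v_5$ has bias $\frac{32}{72}=\frac49$.
\item The cut of $\{v_2,v_4\}$ has weight $12+13+40=65$.
\end{itemize}
Let $f$ be antisymmetric, and put $p=f(\frac59)$. The five vertices are selected with probabilities $p,p,\frac12,\frac12,1-p$. Hence the algorithm's cut has expected weight
\[
27p(1-p)+(13+40)\frac p2+(5+32)\frac{1-p}{2}+\frac84
=\frac{41}{2}+35p-27p^2\le\frac{41}{2}+\frac{35^2}{108}=\frac{3439}{108}.
\]
Dividing by 65, the ratio of $f$ on this graph is at most $\frac{3439}{7020}<0.4899$. This proves Theorem \ref{thm:upper}.

\end{document}
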